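\documentclass[a4paper,UKenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Miss}{\mathit{Miss}}
\newcommand{\Hit}{\mathit{Hit}}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Path}{\mathrm{Path}}

\title{The Exponential Price of Minimizing $\omega$-Automata in Polynomial Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Automata over infinite objects}
\keywords{B\"uchi automata, history-determinism, minimization, hardness of approximation}

\begin{document}
\maketitle

\begin{abstract}
Deterministic B\"uchi and co-B\"uchi automata and history-deterministic B\"uchi automata are NP-hard to minimize, also with transition-based acceptance. We show that polynomial-time algorithms cannot come close to the minimum. Under the Exponential Time Hypothesis, there is a $\delta>0$ such that none of them always returns an equivalent automaton with at most $2^{k^\delta}$ states, where $k$ is the size of a minimal one. This holds over two letters. Since $2^k$ states can be achieved, the bound is optimal up to the value of $\delta$. For inputs with $n$ states, the best approximation ratio is $n/(\log n)^{\Theta(1)}$.
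\end{abstract}

\section{Introduction}

Reactive synthesis and probabilistic model checking work with automata over infinite words that are deterministic, or at least \emph{history-deterministic} (HD). The cost of these procedures grows with the number of states, and automata obtained from temporal logic are often much larger than their languages require. One would therefore like to shrink an automaton before using it.

The complexity of \emph{exact} minimization is well understood. Polynomial time suffices for deterministic weak automata~\cite{Lod01}, and for HD co-B\"uchi automata with transition-based acceptance~\cite{AK22}. With state-based acceptance, Schewe proved NP-completeness for deterministic~\cite{Sch10} and for HD~\cite{Sch20} B\"uchi and co-B\"uchi automata. Abu Radi and Ehlers~\cite{AE25} settled the remaining cases. They proved NP-completeness for deterministic B\"uchi and co-B\"uchi automata and for HD B\"uchi automata with transition-based acceptance.

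These results leave room for good approximations. In the reduction of~\cite{AE25}, the input automaton is only polynomially larger than a minimal one, and the hard question is whether one particular size can be attained. An algorithm that returns twice, or the square of, the minimal number $\opt$ of states would still be very useful. What follows from known algorithms is much weaker: passing through a minimal HD co-B\"uchi automaton and determinizing it gives fewer than $2^{\opt}$ states (Proposition~\ref{prop:upper}).

\begin{table}[t]
\centering
\begin{tabular}{l||l|l}
\textbf{States in the output} & \textbf{Complexity} & \textbf{Reference}\\ \hline\hline
$\opt$ & NP-hard & \cite{AE25}\\ \hline
$2^{\opt^\delta}$ & \textbf{not in PTIME under ETH} & Theorem~\ref{thm:main}\\
$2^{\opt}$ & PTIME & Proposition~\ref{prop:upper}\\ \hline
$\opt\cdot n/(\log n)^C$ & \textbf{not in PTIME under ETH} & Theorem~\ref{thm:main}\\
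$\opt\cdot n/\log n$ & PTIME & Proposition~\ref{prop:upper}
\end{tabular}
\caption{Shrinking an $n$-state deterministic B\"uchi, deterministic co-B\"uchi, or HD B\"uchi automaton with transition-based acceptance. Here $\delta>0$ and $C$ are absolute constants. The new lower bounds are in bold.}
\label{tab:overview}
\end{table}

In this paper, we show that an exponential loss is unavoidable. Assuming the Exponential Time Hypothesis (ETH), no polynomial-time algorithm guarantees $2^{\opt^\delta}$ states, for some absolute constant $\delta>0$. This holds for all three classes of~\cite{AE25}, and over the alphabet $\{0,1\}$. For deterministic automata with $n$ states, one cannot even tell those that can be compressed to $(\log n)^C$ states from those that need $n/(\log n)^C$ states. Table~\ref{tab:overview} compares the upper and lower bounds. They match up to the constants $\delta$ and $C$, whose best values we do not determine. Our reduction has a parameter that trades running time for gap, and its polynomial-time setting gives back the NP-hardness proved in~\cite{AE25}.

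On finite words, the closest results concern the smallest DFA consistent with a sample. Pitt and Warmuth~\cite{PW93} excluded every guarantee polynomial in the optimum, and Chalermsook et al.~\cite{CLN14} proved tight hardness in terms of the sample size. We use a related problem, in which a DFA has to separate two regular languages; see~\cite{KLS21} for its exact version. Separating DFAs also appear in the proof by Casares et al.~\cite{CPT26} that HD B\"uchi automata can be smaller than deterministic ones.

\section{Preliminaries}

\subsection{Formulas}

We write $[n]=\{1,\ldots,n\}$, and logarithms are to base two. A \emph{monotone formula} is a tree of conjunctions and disjunctions of any arity, with variables at the leaves. The empty conjunction is true and the empty disjunction is false. A set $Z$ of variables \emph{satisfies} the formula if it is true when exactly the variables in $Z$ are. The \emph{size} of a formula is its number of nodes plus the number of its variables. ETH~\cite{IP01} implies that satisfiability of 3-CNF formulas with $\nu$ variables cannot be decided in time $2^{o(\nu)}$, and this is the form we use.

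\subsection{Automata}

An automaton $\A=\langle\Sigma,Q,q_0,\delta,\alpha\rangle$ over infinite words has a set $\alpha$ of marked transitions. A run of a \emph{B\"uchi} automaton is accepting if it traverses $\alpha$ infinitely often. A run of a \emph{co-B\"uchi} automaton is accepting if it traverses $\alpha$ finitely often; in this case we call the transitions in $\alpha$ \emph{rejecting} and the others \emph{safe}. An automaton is \emph{HD} if some strategy, choosing each transition from the letters read so far, produces an accepting run on every word of its language $L(\A)$. The size $|\A|$ is the number of states.

As in~\cite{AE25}, tDBW and tDCW stand for deterministic B\"uchi and co-B\"uchi automata, and HD-tNBW and HD-tNCW for the HD ones. Reading a tDCW as a tDBW complements its language, so these two classes have the same minimization problem. For an automaton $\A$ in a class $\gamma$, we write $\opt_\gamma(\A)$, or just $\opt$, for the least size of an equivalent $\gamma$ automaton. A \emph{$\gamma$-minimizer} is an algorithm that maps every $\gamma$ automaton to an equivalent $\gamma$ automaton, not necessarily a minimal one.

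Over finite words, DFAs are complete and NFAs may have $\epsilon$-edges. We assume that an NFA has one initial state and that each state has at most one successor on each letter, so that all choices are made along $\epsilon$-edges. This form is reached in polynomial time by replacing each transition with an $\epsilon$-edge to a new state, followed by the letter. For disjoint languages $K_0,K_1\subseteq\Gamma^*$, a \emph{separator} is a DFA that rejects every word of $K_0$ and accepts every word of $K_1$. The least size of a separator is $\sep(K_0,K_1)$.

\section{Overview}

The reduction has three steps. It starts from a monotone formula whose variables come in groups of $r$. Either one variable per group suffices to satisfy the formula, or every satisfying set contains a whole group. We need these two cases to be hard to distinguish when $r$ is polynomially related to the size of the formula. This is a gap version of the minimum monotone satisfying assignment problem. The PCP-based bounds of~\cite{DS04,DHK15} fall short of such a polynomial relation, so we give a direct proof, without PCPs, in the appendix.

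The second step turns the formula into a separation problem. A word repeatedly lists some variables of a group and then asks about one of them. A separator has to notice a positive answer, but only for the variables of some satisfying set. If one variable per group is enough, it needs polynomially many states. If it has to watch a whole group, it needs $2^r$ states. This is where the exponential gap arises. Remembering the whole list always works, and provides the automaton that we hand to the minimizer.

The third step turns a separation problem into a co-B\"uchi language. Letters move tokens around, and a word is accepted if some token survives forever, as in the succinctness proof of Kuperberg and Skrzypczak~\cite{KS15}. The tokens run through many copies of NFAs for the two languages. With a separator, a deterministic automaton can find the only token that may survive and follow it. Conversely, a small deterministic automaton cannot remember how the tokens are spread over the copies. We show that it then has to contain a separator.

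\section{Separators and Co-B\"uchi Automata}

We begin with the problem that we reduce from.

\begin{definition}\label{def:grouped}
An \emph{$r$-grouped formula} is a monotone formula whose variables are partitioned into groups of size $r$, and which is satisfied by the set of all its variables. It is \emph{sparse} if it is satisfied by a set with at most one variable from each group. It is \emph{dense} if every set that satisfies it contains a whole group.
\end{definition}

The following theorem is proved in Appendix~\ref{app:formula}.

\begin{theorem}\label{thm:formula}
Given a 3-CNF formula $\varphi$ of size $N$ and a power of two $r$ with $2\le r\le N$, one can compute in time $N^{O(1)}$ an $r$-grouped formula that is sparse if $\varphi$ is satisfiable, and dense otherwise.
\end{theorem}

\subsection{The Main Construction}

Let $\Psi$ be an $r$-grouped formula with variable set $V$, where $r\ge2$. We view $\Psi$ as a directed acyclic graph with a source and a sink. A variable is a single arc labeled with that variable. A conjunction is the parallel composition of its parts, and a disjunction is their series composition. The empty conjunction has no arc, and the empty disjunction is one unlabeled arc. By induction on the formula,
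\begin{equation}\label{eq:cut}
\text{$Z$ satisfies $\Psi$} \iff \text{every source--sink path has an arc with a label in $Z$.}
\end{equation}

The alphabet $\Gamma$ has two letters $v$ and $v?$ for every $v\in V$. A \emph{test} is a word $v_1\cdots v_j\,v?$ with $j\ge0$. It \emph{lists} $v_1,\ldots,v_j$, and it \emph{hits} $v$ if $v$ is among the listed variables. We consider two languages, both consisting of concatenations of tests.
\begin{itemize}
\item A word is in $\Miss$ if in each of its tests $v_1\cdots v_j\,v?$, all the listed variables belong to the group of $v$ and differ from $v$.
\item A word is in $\Hit$ if the labels of some source--sink path form a subsequence of the sequence of variables that its tests hit.
\end{itemize}
Since $V$ satisfies $\Psi$, every source--sink path has a label. So a word in $\Hit$ has a test that hits, and the two languages are disjoint.

Both languages have NFAs that can be computed in time polynomial in the size of $\Psi$. The NFA for $\Miss$ guesses the variable $v$ at the start of each test and checks the test against it. The NFA for $\Hit$ walks through the graph. Between tests it may follow unlabeled arcs. For each test it either stays where it is, or guesses an outgoing arc and checks that the test hits its label.

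\begin{proposition}\label{prop:sep}
The languages $K_0=\Miss$ and $K_1=\Hit$ have the following properties.
\begin{enumerate}
\item A separator with at least $2^r$ and at most $|V|\cdot2^r$ states can be computed in time polynomial in $|V|$ and $2^r$.
\item If $\Psi$ is sparse, then $\sep(K_0,K_1)\le|V|+2$.
\item If $\Psi$ is dense, then $\sep(K_0,K_1)\ge2^r$.
\end{enumerate}
\end{proposition}

\begin{proof}
For item 1, take the DFA for the complement of $\Miss$ that stores the set of variables listed in the current test, and moves to an accepting sink on a violation. Its other states are the subsets of the groups.

For item 2, let $Z$ satisfy $\Psi$ and have at most one variable per group. The separator stores the variable of $Z$ that was listed in the current test, if there is one. It moves to a sink if a second variable of $Z$ is listed in the same test, or if it reads $v?$ while storing $v$. The sink is its only accepting state. No word of $\Miss$ reaches the sink. By~\eqref{eq:cut}, a word of $\Hit$ hits a variable of $Z$, and so it reaches the sink.

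For item 3, consider a DFA with fewer than $2^r$ states. We maintain a word $w_0\in\Miss$ and a concatenation of tests $w_1$ that lead to the same state. Initially both are empty. Let $X$ be the set of vertices reachable from the source along a path whose labels form a subsequence of the variables hit by $w_1$.

Suppose that $X$ does not contain the sink. All arcs leaving $X$ are labeled, and by~\eqref{eq:cut} their labels satisfy $\Psi$. So these labels include a whole group. From the current state, list each of the $2^r$ subsets of this group in some fixed order. Two different subsets $B_0$ and $B_1$ lead to the same state, and we may assume that there is a variable $v\in B_1\setminus B_0$. For $i=0,1$, extend $w_i$ by the list of $B_i$ followed by $v?$. The two words still lead to the same state, and $w_0$ is still in $\Miss$. The new test of $w_1$ hits the label of an arc leaving $X$, so $X$ grows.

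Eventually $X$ contains the sink. Then $w_1\in\Hit$, and the DFA is not a separator.
\end{proof}

\subsection{From Separation to Co-B\"uchi Languages}\label{sec:transfer}

Let $\A_0$ and $\A_1$ be any NFAs over $\Gamma$ with disjoint languages $K_0$ and $K_1$, and let $t\ge1$. We first combine them into an NFA $\A$ over $\Gamma'=\Gamma\cup\{\#_1,\ldots,\#_{2t}\}$. Its state set $Q$ consists of the states of $\A_0$ and $\A_1$, an initial state $\iota$, and states $o_1,\ldots,o_{2t}$. We add $\epsilon$-edges from $\iota$ to the initial states of $\A_0$ and $\A_1$. The letter $\#_i$ leads from the accepting states of $\A_0$ to $\iota$, and from the accepting states of $\A_1$ to $o_i$. Each $o_i$ loops on all letters of $\Gamma'$. Thus, $\A$ can reach $o_i$ from $\iota$ exactly on the words with a prefix of the form
\begin{equation}\label{eq:round}
w_1\#_{i_1}\cdots w_{j-1}\#_{i_{j-1}}\,w_j\,\#_i,\qquad w_1,\ldots,w_{j-1}\in K_0,\quad w_j\in K_1.
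\end{equation}

A \emph{position} is a pair in $Q\times[2t]$. The pairs $(q,c)$ are the positions \emph{of} $q$. We define an alphabet $\Sigma$ whose letters act as partial functions on positions.
\begin{itemize}
\item A letter $\sigma\in\Gamma'$ maps $(q,c)$ to $(q',c)$ if $q'$ is the $\sigma$-successor of $q$. It is undefined on $(q,c)$ if $q$ has no $\sigma$-successor.
\item For all positions $x=(q,c)$ and $y=(q',c')$ such that $q'=q$ or there is an $\epsilon$-edge from $q$ to $q'$, there is a \emph{move} letter. It maps $x$ to $y$ and fixes all other positions.
\item The letter $\$$ maps $(o_i,c)$ to $(\iota,i)$, for all $i$ and $c$. It is undefined on all other positions.
\end{itemize}
Words act by composition. A position \emph{survives} a finite or infinite word if all finite prefixes of the word are defined on it. Let
\[
L=\{w\in\Sigma^\omega : w \text{ has finitely many \$, or some position survives a suffix of } w\}.
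\]
Changing a finite prefix of a word does not affect its membership in $L$. The next two propositions show that a minimal tDCW for $L$ is about as large as a minimal separator.

\begin{proposition}[From a separator to a tDCW]\label{prop:dir1}
Given $\A_0$, $\A_1$, $t$ in unary, and a separator $\Sep$, one can compute in polynomial time a tDCW for $L$ with $|\Sep|+2t|Q|+1$ states.
\end{proposition}

\begin{proof}
The states are those of $\Sep$, the positions, and an initial state $\mathit{wait}$. Let $s_0$ be the initial state of $\Sep$. A transition is safe unless we say otherwise.
\begin{itemize}
\item From $\mathit{wait}$ and from the states of $\Sep$, the letter $\$$ leads to $s_0$ by a rejecting transition. The state $\mathit{wait}$ loops on all other letters.
\item A state of $\Sep$ follows $\Sep$ on $\Gamma$ and loops on moves. On $\#_i$ it goes to the position $(o_i,1)$ if it is accepting in $\Sep$, and to $s_0$ otherwise.
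\item A position goes to its image under the letter. If the image is undefined, it goes to $\mathit{wait}$ by a rejecting transition.
\end{itemize}
After the last $\$$ of a word, at most one rejecting transition is taken. So all words with finitely many $\$$ are accepted. Consider a word with infinitely many $\$$. If its run is eventually safe, then the run eventually stays among the positions, and it exhibits a position that survives a suffix.

Conversely, suppose that a position survives a suffix, but the run takes infinitely many rejecting transitions. Then the run enters $s_0$ on some $\$$ within this suffix. At that time the image of the surviving position is a position of $\iota$, and just before the next $\$$ it is a position of some $o_i$. So the letters from $\Gamma'$ between these two occurrences of $\$$ form a word with a prefix as in~\eqref{eq:round}. The separator rejects $w_1,\ldots,w_{j-1}$ and accepts $w_j$. Hence the run moves to $(o_i,1)$, and it stays among the positions of $o_i$ until the next $\$$. After that $\$$, both the run and the surviving position are at $(\iota,i)$. From then on the run is safe, a contradiction.
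\end{proof}

\begin{proposition}[From a tDCW to a separator]\label{prop:dir2}
Every tDCW for $L$ has at least $\frac12\min\{\sep(K_0,K_1),\,(4/3)^t\}$ states.
\end{proposition}

\begin{proof}
Suppose that a smaller tDCW exists. We add a bit that postpones each rejecting transition to the next $\$$. This preserves the language, since $L$ contains all words with finitely many $\$$. We obtain a tDCW $\D$ for $L$ in which only $\$$-transitions are rejecting, and
\[
|\D|<\sep(K_0,K_1),\qquad |\D|<(4/3)^t.
\]
We may assume that all states of $\D$ are reachable, and so each of them recognizes $L$.

For a state $s$ of $\D$ and a position $x$, let $\rank(s,x)$ be the supremum of the number of rejecting transitions that $\D$ takes from $s$ on a finite word that $x$ survives. This number is finite. Otherwise, some word $u$ would map a position to itself and label a cycle of $\D$ with a rejecting transition, although $u^\omega\in L$. Let $U_j(s)=\{x:\rank(s,x)\le j\}$. If a word $u$ leads from $s$ to $s'$, then
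\begin{equation}\label{eq:rank}
u(U_j(s))\subseteq U_j(s'),\quad\text{and}\quad u(U_j(s))\subseteq U_{j-1}(s')\ \text{ if this run is not safe.}
\end{equation}
Fix the least $j$ such that, for some $s$, the set $U_j(s)$ contains at least $t$ positions of $\iota$. We say that $q\in Q$ is \emph{heavy at} $s$ if $U_j(s)$ contains at least $t$ of the $2t$ positions of $q$. By~\eqref{eq:rank}, if $q$ is heavy and $\D$ reads $\sigma\in\Gamma'$, then the $\sigma$-successor of $q$, if any, is heavy afterwards.

\emph{Step 1: following $\epsilon$-edges.} We claim that from every state $s$, some word of moves keeps all heavy states heavy and makes the set of heavy states closed under $\epsilon$-edges. It suffices to treat one $\epsilon$-edge from a heavy state $q$ to a state $q'$ that is not heavy, and to repeat.

Let $A\subseteq U_j(s)$ consist of $t$ positions of $q$. For every set $B$ of $t$ among the $4t$ positions of $q$ and $q'$, let $u_B$ be a word that moves the elements of $A\setminus B$, one at a time, onto those of $B\setminus A$. It fixes all positions of states other than $q$, so these states stay heavy if they were. If $u_B$ leads to $s'$, then $B\subseteq U_j(s')$ by~\eqref{eq:rank}. If $q$ or $q'$ is not heavy at $s'$, then $U_j(s')$ contains fewer than $3t$ of the $4t$ positions, so at most $\binom{3t}{t}$ of the words $u_B$ lead to $s'$. Since
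\[
\binom{4t}{t}\ge(4/3)^t\binom{3t}{t}>|\D|\cdot\binom{3t}{t},
\]
some $u_B$ leads to a state at which both $q$ and $q'$ are heavy. This proves the claim. We fix such a \emph{closing word} for every state of $\D$.

\emph{Step 2: a failed separator.} Let $\iota$ be heavy at $s$. Define a DFA over $\Gamma$ on the states of $\D$. Its initial state is reached from $s$ by the closing word. On a letter $\sigma$, it follows $\D$ on $\sigma$ and then on the closing word of the state reached. It accepts if an accepting state of $\A_1$ is heavy. After this DFA has read $w$, every state that $\A$ can reach from $\iota$ on $w$ is heavy. So it accepts all of $K_1$. It is too small to be a separator, and hence it also accepts some $w\in K_0$.

Let $u$ be $w$ with the closing words inserted. After $\D$ has read $u$ from $s$, an accepting state of $\A_0$ and an accepting state of $\A_1$ are both heavy. Thus, for any $i$, both $\iota$ and $o_i$ are heavy after $u\#_i$. Every state $o_{i'}$ that was heavy at $s$ is still heavy.

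\emph{Step 3: a wrongly accepted word.} Start at a state where $\iota$ is heavy, and apply Step 2 for $i=1,\ldots,2t$ in turn. This gives a word $u_1\#_1\cdots u_{2t}\#_{2t}$ after which every $o_i$ is heavy. Append $\$$ and call the result a \emph{round}. By~\eqref{eq:rank}, all positions of $\iota$ have rank at most $j$ after the round. If the $\$$-transition were rejecting, they would have rank at most $j-1$, against the choice of $j$. So the run on the round is safe, and $\iota$ is heavy at its end. Repeating this forever, we get an infinite sequence of rounds that $\D$ accepts.

However, the letters from $\Gamma$ in each $u_i$ form a word of $K_0$, which is not in $K_1$. By~\eqref{eq:round}, no position of $\iota$ survives a round. As $\$$ maps only to positions of $\iota$, no position survives a suffix of our word. So the word is not in $L$, a contradiction.
\end{proof}

\subsection{Getting Down to Two Letters}

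Let $b=\lceil\log|\Sigma|\rceil$ and fix a map from $\{0,1\}^b$ onto $\Sigma$. Let $L'\subseteq\{0,1\}^\omega$ consist of the words that are mapped into $L$ when read in blocks of length $b$.

\begin{lemma}\label{lem:binary}
A tDCW $\D$ for $L$ can be turned in polynomial time into a tDCW for $L'$ with between $|\D|$ and $2|\Sigma|\cdot|\D|$ states. Conversely, if $L'$ has a tDCW with $M$ states, then so does $L$.
\end{lemma}

\begin{proof}
In one direction, store the part of the current block read so far. In the other, choose one block for each letter, and let the letter act as its block does. The transition is rejecting if the run on the block takes a rejecting transition.
\end{proof}

\section{Approximate Minimization Is Computationally Hard}

Throughout this section, $\gamma\in\{\text{tDBW},\text{tDCW},\text{HD-tNBW}\}$ and $n$ is the size of the input automaton. We start with the upper bound, which is a routine combination of known results.

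\begin{proposition}\label{prop:upper}
There is a polynomial-time $\gamma$-minimizer whose output has at most $\min\{n,\,2^{\opt}-1\}$ states. Its approximation ratio is at most $n/\log(n+1)$.
\end{proposition}

\begin{proof}
Consider a tDCW first. By~\cite{AK22}, we can compute in polynomial time an equivalent minimal HD-tNCW $\B$ in which all states are HD, and all successors of a state on a letter recognize the same language. Language equivalence of its states is decidable in polynomial time~\cite{HKR02,KS15}. We have $|\B|\le\opt$.

We determinize $\B$ by a breakpoint construction in the style of~\cite{MH84}. The states are the nonempty subsets of the equivalence classes, and the initial one is the class of the initial state. On a letter $\sigma$, a set $S$ moves safely to the set of its safe $\sigma$-successors, if there are any. Otherwise it moves, by a rejecting transition, to the whole class that contains its $\sigma$-successors.

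After a prefix $u$, all states in the current set recognize $u^{-1}L(\B)$. If the run is safe from then on, then by K\"onig's lemma one of these states has a safe run on the remaining suffix, and the word is in $L(\B)$. Conversely, suppose that $\B$ has a run that is safe from some point on. The next rejecting transition, if there is one, puts the state of this run into the set, and no further one occurs. So we obtain an equivalent tDCW with at most $2^{|\B|}-1$ states. We build its reachable part, and return the input if more than $n$ states appear.

The case of tDBWs is dual. An HD-tNBW can be determinized in polynomial time~\cite{AJP24,AKL24}, and every HD-tNBW has an HD-tNCW for the complement language with no more states~\cite{AKL24}. So the same algorithm applies to the complement, again with $|\B|\le\opt$. Finally, an output of size $m\le n$ satisfies $m/\opt\le m/\log(m+1)\le n/\log(n+1)$.
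\end{proof}

We now combine the steps of the reduction.

\begin{theorem}\label{thm:gap}
There is a constant $c\ge1$ with the following property. Given a 3-CNF formula $\varphi$ of size $N$ and a power of two $r$ with $2\le r\le N$, one can compute in time $2^{O(r)}N^{O(1)}$ a deterministic $\gamma$ automaton $\D$ over $\{0,1\}$ with $2^r\le|\D|\le2^rN^c$ such that:
\begin{enumerate}
\item If $\varphi$ is satisfiable, then $\opt_\gamma(\D)\le N^c$.
\item If $\varphi$ is unsatisfiable, then $\opt_\gamma(\D)\ge2^{r-1}$ for tDBWs and tDCWs, and $\opt_\gamma(\D)\ge2^{(r-3)/2}$ for HD-tNBWs.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the formula of Theorem~\ref{thm:formula} and the NFAs for its languages $\Miss$ and $\Hit$. Define $L$ as in Section~\ref{sec:transfer}, with $t=3r$, so that $(4/3)^t\ge2^r$. Both $|Q|$ and $|\Sigma|$ are $N^{O(1)}$. The tDCW $\D$ is obtained from the separator in item 1 of Proposition~\ref{prop:sep} by Proposition~\ref{prop:dir1} and Lemma~\ref{lem:binary}. If $\varphi$ is satisfiable, the same two steps turn the separator in item 2 into an equivalent tDCW of size $N^{O(1)}$. If it is not, then item 3, Proposition~\ref{prop:dir2} and Lemma~\ref{lem:binary} give the lower bound $2^{r-1}$.

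For the other two classes we read $\D$ as a B\"uchi automaton. Only the lower bound for HD-tNBWs needs an argument. Kuperberg and Skrzypczak~\cite{KS15} showed that an HD B\"uchi automaton with $M$ states has an equivalent deterministic one with at most $M^2$ states. Allowing a factor of two for a conversion to state-based acceptance, an HD-tNBW for $L(\D)$ with $M$ states thus satisfies $4M^2\ge2^{r-1}$.
\end{proof}

For $r=\Theta(\log N)$ with a large enough constant, this is a polynomial-time reduction, and it yields the NP-hardness result of~\cite{AE25} over two letters. A larger $r$ gives our main result.

\begin{theorem}\label{thm:main}
Assume ETH. There are constants $\delta>0$ and $C$ such that the following hold for every $\gamma\in\{\text{tDBW},\text{tDCW},\text{HD-tNBW}\}$, already over the alphabet $\{0,1\}$.
\begin{enumerate}
\item No polynomial-time $\gamma$-minimizer always returns an automaton with $2^{O(\opt^\delta)}$ states.
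\item No polynomial-time $\gamma$-minimizer saves at least one state on all large inputs with $\opt<(\log n)^C$. In particular, none has approximation ratio $n/(\log n)^C$ for all large $n$.
\item For tDBWs and tDCWs, no polynomial-time algorithm distinguishes $\opt\le(\log n)^C$ from $\opt\ge n/(\log n)^C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C=5c$ and $\delta=1/C$, with $c$ from Theorem~\ref{thm:gap}. A 3-CNF formula with $\nu$ variables and no repeated clauses has size $N=O(\nu^3)$. Apply Theorem~\ref{thm:gap} with $N^{1/4}\le r<2N^{1/4}$. Computing $\D$ and running a polynomial-time algorithm on it takes time $2^{O(N^{1/4})}=2^{O(\nu^{3/4})}$. So it suffices to show that each algorithm would decide satisfiability for large $N$.

In item 1, the output has $2^{O(N^{1/5})}$ states if the formula is satisfiable, and $2^{\Omega(N^{1/4})}$ states otherwise.

In item 2, apply the minimizer repeatedly until it stops saving states. This takes at most $n$ calls. The final size $m$ is bounded by a constant or satisfies $\opt\ge(\log m)^C$, that is, $m\le2^{\opt^\delta}$. This contradicts item 1.

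In item 3, we have $\log n\ge r$ and $N^c\le r^{4c}$. So $N^c\le(\log n)^C$, and $n/(\log n)^C\le2^r/r^c\le2^{r-1}$.
\end{proof}

\begin{remark}
A weaker assumption than ETH suffices for the existence of $\delta$. Choosing $r=\Theta(N^{2c\delta})$ shows that if minimizers as in item 1 exist for every $\delta>0$, then 3-SAT is solvable in time $2^{O(N^\varepsilon)}$ for every $\varepsilon>0$.

On the other hand, one should not expect the gap $k$ versus $2^{k^\delta}$ to be NP-hard under polynomial-time many-one reductions. An instance with $2^{k^\delta}>n$ cannot be negative. In all other instances $k$ is polylogarithmic in $n$, and over two letters all automata with $k$ states can be tried in quasi-polynomial time.
\end{remark}

\section{Discussion / Conclusion}

Under ETH, the best size that a polynomial-time minimizer can guarantee is $2^{\opt^{\Theta(1)}}$, for deterministic B\"uchi and co-B\"uchi automata as well as for HD B\"uchi automata. This widens the contrast with HD co-B\"uchi automata, which can be minimized exactly~\cite{AK22}. Up to a polynomial in the exponent, no efficient method has a better worst-case guarantee than minimizing in that model and determinizing the result.

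The lower bound does not depend on where acceptance is placed, since passing to state-based acceptance at most doubles the size of a B\"uchi or co-B\"uchi automaton. It also extends to deterministic parity and Rabin automata. Over two letters, such an automaton with $M$ states has a state-based version with at most $2M+1$ states. If its language is recognized by a deterministic B\"uchi automaton, then a B\"uchi condition on the same structure suffices~\cite{KPB94}.

We leave the exact exponent open. Our $\delta$ is small, and we have not tried to optimize it. We do not know whether $2^{o(\opt)}$ states, or even $2^{\opt^{1-\varepsilon}}$ states for some $\varepsilon>0$, can be guaranteed in polynomial time. By Proposition~\ref{prop:dir1} and the proof of Proposition~\ref{prop:dir2}, separating two NFAs is a natural place to study this question.

\appendix

\section{Proof of Theorem~\ref{thm:formula}}\label{app:formula}

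The idea is to ask for a short digest of an assignment, and then to read the assignment back from the digest. We must ensure that a set with several variables per group cannot read back two different values of the same bit. We achieve this first for very short vectors. We then show how to pass from short vectors to exponentially longer ones, and apply this step three times.

The proof borrows several ideas. Marx~\cite{Mar13} used hashing inside monotone circuits to isolate one of few candidates. Lemma~\ref{lem:base} uses the directions of a hypercube as large induced matchings, in the spirit of the Ruzsa--Szemer\'edi graphs of~\cite{FLN02}. Lemma~\ref{lem:path} combines searching with unreliable answers~\cite{FRPU94} with a weighting argument as in~\cite{LW94}. Lemma~\ref{lem:step} contains the usual proof of the Johnson bound.

\subsection{Tables and Commitments}

Let $R$ be a large integer and $\rho=\lceil\log R\rceil$. In this appendix, \emph{polynomial} means $R^{O(1)}$. Finite fields of polynomial size can be constructed in polynomial time by exhaustive search.

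A \emph{table} over a finite set $X$ is a named function $T$ on $X$. Our formulas have variables $[T=y]$, called \emph{literals}. An \emph{$R$-listing} $\Lambda$ assigns to every table $T$ a set $\Lambda(T)$ of at most $R$ values. It makes $[T=y]$ true exactly when $y\in\Lambda(T)$. Every $x\in X$ gives the listing $\Lambda_x(T)=\{T(x)\}$. Our algorithms only write down the names of tables; the functions are used in the analysis.

\begin{definition}
A \emph{commitment} for $\Sigma^m$ consists of tables over $\Sigma^m$, a set of \emph{seeds}, a set of \emph{digests}, a digest $H(s,v)$ for every seed $s$ and every $v\in\Sigma^m$, and a monotone formula $\Open(s,c,i,a)$ for every seed $s$, digest $c$, $i\in[m]$ and $a\in\Sigma$. We require:
\begin{enumerate}
\item For all $v$, $s$ and $i$, the listing $\Lambda_v$ satisfies $\Open(s,H(s,v),i,v_i)$.
\item Every $R$-listing $\Lambda$ has a \emph{binding} seed $s$: for all $c$ and $i$, there is at most one $a$ such that $\Lambda$ satisfies $\Open(s,c,i,a)$.
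\end{enumerate}
A length $m=m(R)$ is \emph{manageable} if, for every alphabet $\Sigma$ of polynomial size, the seeds, digests and formulas of a commitment for $\Sigma^m$ can be written down in polynomial time.
\end{definition}

The degree of the time bound may depend on that of the bound on $|\Sigma|$. By padding, a length below a manageable one is manageable.

A commitment lets a formula speak about a vector $v$. Let $F$ be a monotone formula whose leaves are conditions ``$v_i=a$'' or literals of other tables. Let $F^{s,c}$ result from replacing each condition ``$v_i=a$'' by $\Open(s,c,i,a)$, and put
\[
\widehat F=\bigwedge_{s}\bigvee_{c}F^{s,c}.
\]
Given an $R$-listing $\Lambda$, fix a binding seed $s$. For each digest $c$, define the \emph{decoded vector} $v^c$ by letting $v^c_i$ be the unique $a$ for which $\Open(s,c,i,a)$ holds, or an arbitrary letter if there is none. The decoded vectors do not depend on $F$. By monotonicity, we have the following.

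\begin{lemma}\label{lem:subst}
Fix a listing of the other tables. If $F$ holds for $v$, then this listing together with $\Lambda_v$ satisfies $\widehat F$. If this listing together with an $R$-listing $\Lambda$ satisfies $\widehat F$, then $F$ holds for one of the vectors decoded from $\Lambda$.
\end{lemma}

\subsection{Very Short Vectors}

\begin{lemma}\label{lem:base}
Every length $m\ge2$ with $m2^m=O(\rho)$ is manageable.
\end{lemma}

\begin{proof}
Let $h=2^{m-1}$, and let $K$ be the field of size $2^\beta$, where $\beta=m+\lceil(2/h)\log(mR^2|\Sigma|^2)\rceil$. Then $|K|\ge h$ and
\[
|K|^{h/2}>mR^2|\Sigma|^2,\qquad |K|^{2h}\le2^{(m+1)2^m}(mR^2|\Sigma|^2)^4.
\]
In particular, $|K|^{2h}$ is polynomial.

Let $U=\{0,1\}^m$ and $A_i=\{u\in U:u_i=0\}$, so that $|A_i|=h$. Write $u^i$ for $u$ with its $i$-th bit flipped. Evaluating polynomials of degree less than $h/2$ at $h$ points gives an encoding $E_i:\Sigma\to K^{A_i}$ in which different letters differ in more than $h/2$ coordinates. We set $E_i(a)_u=0$ for $u\notin A_i$.

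Seeds and digests are the elements of $K^U$. We define
\[
H(z,v)_u=\sum_{j=1}^mE_j(v_j)_u\cdot z_{u^j}\qquad(u\in U),
\]
and we have a table $T_z(v)=H(z,v)$ for every seed $z$.

Fix $i$. For $t\in K^{A_i}$, let $\hat t\in K^U$ vanish on $A_i$ and have the value $t_u$ at $u^i$, for every $u\in A_i$. If $u\in A_i$ and $j\ne i$, then $u^j\in A_i$. Therefore, writing $\circ$ for the coordinatewise product,
\[
H(z+\hat t,v)|_{A_i}=H(z,v)|_{A_i}+E_i(v_i)\circ t.
\]
So the first requirement holds for
\[
\Open(z,c,i,a)=\bigwedge_{t\in K^{A_i}}\ \ \bigvee_{y\in K^U:\ y|_{A_i}=c|_{A_i}+E_i(a)\circ t}[T_{z+\hat t}=y].
\]

Now let $\Lambda$ be an $R$-listing. Fix $i$ and a coset $Z=\{z_0+\hat t:t\in K^{A_i}\}$. A \emph{line of slope $a$} is a function on $Z$ of the form $z_0+\hat t\mapsto e+E_i(a)\circ t$, where $e\in K^{A_i}$. It is \emph{listed} if its value at each $z\in Z$ is the restriction to $A_i$ of a member of $\Lambda(T_z)$. A line is determined by its slope and its value at $z_0$, so at most $R|\Sigma|$ lines are listed. Two lines of different slopes agree on at most a $|K|^{-h/2}$ fraction of $Z$, since every coordinate in which the encoded slopes differ determines one coordinate of $t$.

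If $\Open(z,c,i,a)$ holds for two letters $a$, with $z\in Z$, then two listed lines of different slopes agree at $z$. This happens for at most an $R^2|\Sigma|^2|K|^{-h/2}<1/m$ fraction of each coset. By a union bound over $i$, some seed is binding.
\end{proof}

\subsection{Checking a Long Path}

In this subsection and the next, $d\ge2$ and $k\ge1$ are integers with
\begin{equation}\label{eq:params}
d=\rho^{O(1)},\qquad k=O(\rho/\log\rho),\qquad 2k(d+1)\text{ manageable},
\end{equation}
and $m=d^k$. Every quantity of the form $\rho^{O(k)}$, and in particular $m$, is polynomial.

Let $Y=\{0,1\}^f$ with $f=O(\rho)$. Suppose that we are given $y_{\rm start},y_{\rm end}\in Y$ and monotone formulas $\Step_j(y,y')$ of polynomial size, for $j\in[m]$ and $y,y'\in Y$. A \emph{path} under a listing is a sequence $y_0,\ldots,y_m$ with $y_0=y_{\rm start}$ and $y_m=y_{\rm end}$ such that the listing satisfies $\Step_j(y_{j-1},y_j)$ for all $j$. We call the indices $0,\ldots,m$ \emph{layers}.

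\begin{lemma}\label{lem:path}
One can compute in polynomial time a monotone formula $\Path$, which uses the given tables and new tables over $Y^{m+1}$, such that:
\begin{enumerate}
\item If $\bar y$ is a path under a listing of the given tables, then this listing, together with $\Lambda_{\bar y}$ on the new tables, satisfies $\Path$.
\item If an $R$-listing satisfies $\Path$, then there is a path under it.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula carries out a $d$-ary search for a wrong step. It cannot afford to branch over the values at the inspected layers. It branches over short hashes of these values instead, and checks the hashes at the end through a commitment.

\emph{Tours and records.} Consider the complete $d$-ary tree of intervals with root $[0,m]$ and $k$ levels, whose lowest intervals have length $d$. Each interval has $d+1$ equally spaced \emph{cut points}, including its ends. Above the lowest level, its children lie between consecutive cut points. A \emph{tour} is a sequence $\pi=(I_1,\ldots,I_{2k})$ in which $I_1$ is the root, and every later interval is the root or a child of an earlier one. There are at most $(2kd)^{2k}$ tours.

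A \emph{record} for $\pi$ is a vector $w=(w_1,\ldots,w_{2k})$, where $w_t\in Y^{d+1}$ assigns values to the cut points of $I_t$. Under a given listing, the record is \emph{valid} if:
\begin{itemize}
\item entries for the same layer are equal, and entries for layers $0$ and $m$ are $y_{\rm start}$ and $y_{\rm end}$;
\item whenever it has entries $y$ and $y'$ for layers $j-1$ and $j$, the formula $\Step_j(y,y')$ holds.
\end{itemize}
For each tour $\pi$, take a separate copy of a commitment for $Y^{2k(d+1)}$. Its tables become tables over $Y^{m+1}$ by restricting a sequence to the cut points of $\pi$. Let $M$ be the number of tours times the number of digests of this commitment. Then $M$ is polynomial.

\emph{Hashes.} A record has $\ell=2k(d+1)f$ bits. Let $\lambda$ be the least integer with $\lambda^k>4^kM$, so that $\lambda\le5M^{1/k}$. Let $G$ be the smallest field of characteristic two with $|G|\ge\ell\lambda^2$. For $g\in G$ and a bit string $p=p_0p_1\cdots$ of length at most $\ell$, put $h_g(p)=\sum_ip_ig^i$. Two different strings of the same length have equal hashes for at most a $\lambda^{-2}$ fraction of the $g\in G$.

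\emph{The formula.} With all $g_t$ and $a_t$ ranging over $G$, and $I_{t+1}$ over the possible continuations of the tour, let
\[
\Path=\bigwedge_{g_1}\bigvee_{a_1}\bigwedge_{I_2}\ \cdots\ \bigwedge_{g_{2k-1}}\bigvee_{a_{2k-1}}\bigwedge_{I_{2k}}\ \widehat F.
\]
Here $F$ depends on all these choices. It states that the record $w$ for $\pi=(I_1,\ldots,I_{2k})$ is valid, and that $h_{g_t}(w_1,\ldots,w_t)=a_t$ for all $t<2k$. The formula $\widehat F$ is formed with the copy of the commitment that belongs to $\pi$. This copy does not depend on the $g_t$ and $a_t$.

Each condition for validity involves at most two entries, and can be written as a disjunction over their values. Each bit of a hash is a parity of at most $\ell$ bits of the record. It has a formula of size $O(\ell^2)$ in conditions on single bits, and each of these is a disjunction over the values of one entry. So $F$ has polynomial size. The number of sequences of choices is at most
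\[
(2kd\,|G|^2)^{2k}\le(2kd)^{2k}(2\ell)^{4k}5^{8k}M^8,
\]
which is polynomial as well. For item 1, choose as $a_t$ the hash of the values of $\bar y$ on $I_1,\ldots,I_t$, and apply Lemma~\ref{lem:subst}.

\emph{Advice.} For item 2, let $\Lambda$ be an $R$-listing under which there is no path. Call a value \emph{reachable} at layer $j$ if it can be reached from $y_{\rm start}$ by $j$ true steps. Thus $y_{\rm start}$ is reachable at layer $0$, and $y_{\rm end}$ is not reachable at layer $m$.

Given $I_1,\ldots,I_t$ and $w_1,\ldots,w_t$, define a \emph{trail} $J_1,J_2,\ldots$ that starts at the root. If $J_e$ occurs among $I_1,\ldots,I_t$, look at the values of its first occurrence. Let $J_{e+1}$ be its first child whose left value is reachable and whose right value is not. If there is no such child, the trail stops. The \emph{advice} is the first interval of the trail that does not occur among $I_1,\ldots,I_t$, or the root if there is none. A record makes a \emph{mistake} at $t+1$ if $I_{t+1}$ differs from this advice. As $t$ grows, the trail is only extended.

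We claim that a valid record makes at least $k$ mistakes. By induction, every interval of its trail has a reachable left value and an unreachable right value. So, if the interval occurs in the tour, two of its consecutive cut points have the same property. Above the lowest level, this means that the trail continues. At the lowest level, it would give a true step from a reachable value to an unreachable one. Hence $J_k$ does not occur in the tour. Each $I_{t+1}$ that follows the advice adds a new interval of the trail to the tour, so this happens at most $k-2$ times out of $2k-1$. The claim follows.

\emph{Weights.} For each tour $\pi$, consider the records decoded from the restriction of $\Lambda$ to the copy of $\pi$. Together they form a family $\W$ of $M$ pairs $(\pi,w)$, counted with multiplicity.

Suppose that $\Lambda$ satisfies $\Path$. We descend through true subformulas, choosing the branch at each conjunction and taking a true branch at each disjunction. Once $I_t$ is chosen, let $\W_t$ consist of the pairs in $\W$ whose tour starts with $I_1,\ldots,I_t$ and whose record has the hashes $a_1,\ldots,a_{t-1}$. Give such a pair the weight $\lambda^e$, where $e$ is its number of mistakes at $2,\ldots,t$. Let $W_t$ be the total weight, so that $W_1=M$. We show how to ensure $W_{t+1}\le2W_t$.

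For a prefix $p=(w_1,\ldots,w_t)$, let $W(p)$ be the weight of the pairs in $\W_t$ with this prefix. By averaging, we can choose $g_t$ so that
\[
\sum_{p\ne p':\ h_{g_t}(p)=h_{g_t}(p')}W(p)W(p')\le\lambda^{-2}W_t^2,
\]
where the sum is over ordered pairs. Let $a_t$ give a true branch. Among the prefixes with hash $a_t$, let $p^*$ be one of largest weight, and let $E$ be the total weight of the others. Each of these prefixes $p$ contributes at least $W(p)\cdot E$ to the sum, so $E^2\le\lambda^{-2}W_t^2$. Choose as $I_{t+1}$ the advice of $p^*$, or the root if no prefix has hash $a_t$. The pairs with prefix $p^*$ make no new mistake, and hence
\[
W_{t+1}\le W(p^*)+\lambda E\le2W_t.
\]

We end at a true formula $\widehat F$, with $W_{2k}\le4^kM<\lambda^k$. By Lemma~\ref{lem:subst}, some record decoded for the final tour is valid and has all the hashes $a_t$. It belongs to $\W_{2k}$, and by the claim its weight is at least $\lambda^k$. This is a contradiction.
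\end{proof}

\subsection{From Short Vectors to Long Vectors}

\begin{lemma}\label{lem:step}
If $d$ and $k$ satisfy~\eqref{eq:params}, then $m=d^k$ is manageable.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(8mR|\Sigma|)$, and let $K$ be the smallest field of characteristic two with $q=|K|\ge16mR^2/\varepsilon^2$. Then $q$ is polynomial. We identify $\Sigma$ with a subset of $K$. For a word $u\in\Sigma^j$ and $z\in K$, put $P_z(u)=\sum_{i=1}^ju_iz^i$. Two different words of the same length $j\le m$ have equal values for at most $m$ points $z$.

For $z\in K$ and $j\in[m]$, we have the table $T_{z,j}(v)=P_z(v_1\cdots v_j)$. Seeds and digests are the elements of $K^2$, and $H((z,z'),v)=(P_z(v),P_{z'}(v))$.

To define $\Open((z,z'),c,i,a)$, we apply Lemma~\ref{lem:path} with $Y=K^2$, $y_{\rm start}=(0,0)$ and $y_{\rm end}=c$. For $y'=(y'_1,y'_2)$, we let
\[
\Step_j(y,y')=[T_{z,j}=y'_1]\wedge[T_{z',j}=y'_2]
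\]
if $y'-y=(bz^j,bz'^j)$ for some $b\in\Sigma$, where $b=a$ is required when $j=i$. Otherwise $\Step_j(y,y')$ is false. Each formula $\Open$ gets its own new tables. They become tables over $\Sigma^m$ through the sequence $y_0=(0,0)$, $y_j=(T_{z,j}(v),T_{z',j}(v))$. If $c$ is the digest of $v$ and $a=v_i$, then this sequence is a path under $\Lambda_v$. So the first requirement of a commitment holds.

Let $\Lambda$ be an $R$-listing. A word $u$ of length at most $m$ is \emph{$z$-admissible} if $P_z(u_1\cdots u_j)\in\Lambda(T_{z,j})$ for all $1\le j\le|u|$. It is \emph{popular} if it is $z$-admissible for at least $\varepsilon q$ points $z$. The empty word is popular.

We claim that the number $p$ of popular words of any given length is less than $2R/\varepsilon$. This is clear for length zero. For a positive length, let $n_z$ of them be $z$-admissible, and let $A=\sum_zn_z\ge p\varepsilon q$. Count the triples $(z,u,u')$ in which $u$ and $u'$ are popular and $z$-admissible, and $P_z(u)=P_z(u')$. At each $z$ there are at most $R$ possible values. So the Cauchy--Schwarz inequality gives
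\[
\frac{A^2}{qR}\le\sum_z\frac{n_z^2}{R}\le A+p^2m.
\]
If $p\ge2R/\varepsilon$, then $A\ge2qR$, and so $p^2m\ge A^2/(2qR)\ge p^2\varepsilon^2q/(2R)$. This contradicts the choice of $q$, and the claim follows.

Choose $z$ and $z'$ independently and uniformly. At most $m|\Sigma|\cdot2R/\varepsilon$ unpopular words extend a popular word by one letter. Each is admissible for both $z$ and $z'$ with probability less than $\varepsilon^2$. So the probability that one of them is admissible for both is at most $2mR|\Sigma|\varepsilon=1/4$. The probability that two popular words of length $m$ have the same value $P_z$ is at most $(2R/\varepsilon)^2m/q\le1/4$. Fix a seed $(z,z')$ for which neither event occurs.

Suppose that $\Lambda$ satisfies $\Open((z,z'),c,i,a)$. By Lemma~\ref{lem:path} there is a path. Its letters $b$ spell a word $u\in\Sigma^m$ that has digest $c$, satisfies $u_i=a$, and is admissible for both $z$ and $z'$. This word is popular, since otherwise its shortest unpopular prefix would witness the first event. As the second event does not occur, $c$ determines $u$, and hence $a$. So the seed is binding.
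\end{proof}

\begin{proposition}\label{prop:manageable}
The length $R$ is manageable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:base}, every length $O(\log\log\rho)$ is manageable. Lemma~\ref{lem:step} with $d=2$ and $k=O(\log\log\rho)$ extends this to every length $O(\log\rho)$. A second application, with $d=2$ and $k=O(\log\rho)$, extends it to every length $O(\rho^2)$. A third one, with $d=\rho$ and $k=\lceil\rho/\log\rho\rceil$, gives a manageable length $d^k\ge R$.
\end{proof}

\subsection{The Grouped Formula}

We can now prove Theorem~\ref{thm:formula}. Let $R$ be the maximum of $N^2$ and a large constant. By Proposition~\ref{prop:manageable}, we can construct a commitment for the assignments of $\varphi$. View $\varphi$ as a monotone formula in the conditions ``$v_i=0$'' and ``$v_i=1$'', and let $\Psi_0=\widehat\varphi$. By Lemma~\ref{lem:subst}, if $\varphi$ is satisfiable, then $\Psi_0$ is satisfied by a set with at most one literal per table. Otherwise, every set that satisfies $\Psi_0$ has more than $R\ge r^2$ literals of some table.

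It remains to cut the tables down to $r$ values. Identify the literals that occur in $\Psi_0$ with distinct elements of a field $K$ of characteristic two, whose size is polynomial and at least $r$. Consider the maps $g:K\to\{0,1\}^{\log r}$ that send $y$ to the first $\log r$ bits of $ay+b$, for $a,b\in K$. For a random such map, the images of the elements are uniform and pairwise independent. By Chebyshev's inequality, the image of a set $S\subseteq K$ misses a given value with probability at most $r/|S|$. So every set with more than $r^2$ elements is mapped onto $\{0,1\}^{\log r}$ by some $g$.

For every table $T$ and map $g$, introduce a group of $r$ variables $\langle T,g,e\rangle$, with $e\in\{0,1\}^{\log r}$. Obtain $\Psi_1$ from $\Psi_0$ by replacing each literal $y$ of each table $T$ with $\bigwedge_g\langle T,g,g(y)\rangle$. If $\varphi$ is satisfiable, then $\Psi_1$ is satisfied by a set with at most one variable per group.

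Suppose that $\varphi$ is unsatisfiable and that $Z$ satisfies $\Psi_1$. The literals whose replacements are true under $Z$ satisfy $\Psi_0$, so more than $r^2$ of them belong to one table $T$. Some $g$ maps these literals onto $\{0,1\}^{\log r}$, and then $Z$ contains the whole group of $T$ and $g$.

Finally, let $\Psi$ be the disjunction of $\Psi_1$ with the conjunction of the variables of one group. Both properties are preserved, and the set of all variables satisfies $\Psi$. Thus $\Psi$ is an $r$-grouped formula as required.\qed

\end{document}
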